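\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{Strong summability of noncommutative Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Hardy--Littlewood strong summability problem for noncommutative $L_1$-spaces. The strong means of order $s$ of an integrable operator-valued function converge bilaterally almost uniformly when $s\leq2$, and they may diverge for every $s>2$. Thus Marcinkiewicz's theorem extends to the noncommutative setting, while Zygmund's does not. The positive result comes from a maximal weak type $(1,1)$ inequality, which holds in every dimension for the Bochner--Riesz means of critical index, in particular on quantum tori. Rodin's exponential summability remains true after evaluation at normal states, uniformly in the state.
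\end{abstract}

\maketitle

\section{Introduction}

Let $S_nf$ be the $n$th partial sum of the Fourier series of $f\in L_1(\T)$. Kolmogorov \cite{Kol} showed that $(S_nf)_n$ may diverge almost everywhere, although its arithmetic means converge almost everywhere to $f$. To decide whether this convergence is due to cancellation, one studies the relation
\begin{equation}\label{eq:classical}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}|S_nf(x)-f(x)|^s=0,
\end{equation}
called strong summability of order $s$. Hardy and Littlewood \cite{HL} asked whether \eqref{eq:classical} holds almost everywhere for every integrable $f$. Marcinkiewicz \cite{Mar} answered this affirmatively for $s=2$, and Zygmund \cite{Zyg} did so for all $s<\infty$. Rodin \cite{Rod} replaced the power $t^s$ by $e^{At}-1$, and Karagulyan \cite{Kar} showed that no faster growth is admissible. In higher dimensions, strong summability of Bochner--Riesz means was studied by Stein \cite{Ste} and by Kim and Seeger \cite{KS}.

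In a von Neumann algebra, almost everywhere convergence is replaced by bilateral almost uniform convergence. This means convergence in norm after compression by a projection whose complement has small trace. The maximal inequalities of Junge and Xu \cite{JX} and Mei \cite{Mei} opened the way to such results for Fourier series. Chen, Xu and Yin \cite{CXY} treated Fej\'er, Poisson and Bochner--Riesz means on quantum tori, and Hong, Wang and Wang \cite{HWW} considered general summation methods on group algebras. Their results in $L_1$ concern summation methods that are uniformly bounded on $L_1$. They therefore apply neither to partial sums nor to Bochner--Riesz means of critical index.

For nonintegrable kernels, the basic tool is the Calder\'on--Zygmund decomposition built from Cuculescu's projections \cite{Cuc} by Parcet \cite{Par} and refined in \cite{CCP}. It has recently been applied to rough singular integrals by Lai \cite{Lai}, by Cao, Li and Wu \cite{CLW}, and by Hong, Wang, Wang and Xu \cite{HWWX1}. See also \cite{HWWX2} for maximal inequalities under H\"ormander's condition. We know of no earlier noncommutative form of \eqref{eq:classical} for integrable functions. The purpose of this paper is to determine the orders $s$ for which it holds.

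Let $(\N,\tau)$ be a von Neumann algebra with separable predual and a normal semifinite faithful trace. Let $\alpha$ be a weak$^*$-continuous action of $\T^d=\R^d/\Z^d$ on $\N$ by trace-preserving automorphisms. The main examples are the quantum tori and the algebras $L_\infty(\T^d)\overline\otimes\M$ with the translation action. For $f\in L_1(\N)$ and $R>0$, put
\[
P_kf=\int_{\T^d}e^{-2\pi i\langle k,x\rangle}\alpha_x(f)\dd x,
\qquad
B_Rf=\sum_{k\in\Z^d,\ |k|<R}\Big(1-\frac{|k|^2}{R^2}\Big)^{\frac{d-1}2}P_kf.
\]
When $d=1$, we have $B_Rf=S_nf$ for $n<R\leq n+1$, so that averages over $R\in[0,N]$ are the averages in \eqref{eq:classical}. Write $|x|=(x^*x)^{1/2}$, and let $\mathfrak S$ be the set of normal states of $\N$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $f\in L_1(\N)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every $\lambda>0$ there is a projection $e\in\N$ with $\tau(1-e)\leq C_d\lambda^{-1}\|f\|_1$ such that, for all $T>0$,
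\begin{gather}
\Big\|\frac1T\int_0^T|e(B_Rf)e|^2\dd R\Big\|_\infty\leq\lambda^2,\label{eq:weak}\\
\sup_{\omega\in\mathfrak S}\frac1T\int_0^T\exp\big(\lambda^{-1}|\omega(e(B_Rf)e)|\big)\dd R\leq2.\label{eq:weakexp}
\end{gather}
\item For every $\varepsilon>0$ there is a projection $e\in\N$ with $\tau(1-e)<\varepsilon$ such that
\begin{gather}
\lim_{T\to\infty}\Big\|\frac1T\int_0^T|e(B_Rf-f)e|^s\dd R\Big\|_\infty=0
\qquad(0<s\leq2),\label{eq:conv}\\
\lim_{T\to\infty}\sup_{\omega\in\mathfrak S}\frac1T\int_0^T\Big(\exp\big(A|\omega(e(B_Rf-f)e)|\big)-1\Big)\dd R=0
\qquad(A>0).\label{eq:convexp}
\end{gather}
\end{enumerate}
All the compressed operators in these formulas are bounded.
\end{theorem}

For commutative $\N$, \eqref{eq:convexp} implies \eqref{eq:conv} for every $s$. In general the restriction $s\leq2$ cannot be relaxed.

\begin{theorem}\label{thm:sharp}
There exist a semifinite von Neumann algebra $\M$ with separable predual and $f\in L_1(\N)$, where $\N=L_\infty(\T)\overline\otimes\M$, such that
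\[
\limsup_{N\to\infty}\Big\|\frac1N\sum_{n=0}^{N-1}|e(S_nf-f)e|^s\Big\|_\infty=\infty
\]
for every $s>2$ and every projection $e\in\N$ with $\tau(1-e)<\infty$.
\end{theorem}

\begin{remark}
For $\N=L_\infty(\T)$, Theorem~\ref{thm:main} recovers the theorems of Marcinkiewicz, Zygmund and Rodin. Noncommutative square function estimates at $p=1$ usually require a splitting into a row part and a column part. No such splitting occurs in \eqref{eq:weak}. Applying the theorem also to $f^*$, we see that a single projection controls both the row and the column means.
\end{remark}

We outline the proof of Theorem~\ref{thm:main}. The main term of the kernel of $B_R$ is $e^{2\pi iR|z|}|z|^{-d}$. Its restrictions to disjoint spherical shells are almost orthogonal as functions of $R$. On each shell we cut the function into blocks $aFb$, where $a$ and $b$ are built from Cuculescu's projections. If the left projection belongs to a much finer scale than the radius of the shell, the Cauchy--Schwarz inequality gives a geometric gain. If the fine projection is on the right, this argument gives no gain. For these blocks we observe that the mean over $R$ is an ergodic average for the group of radial modulations, acting on a larger algebra. The maximal ergodic theorem in that algebra restores the gain; see Lemma~\ref{lem:shell}(ii).

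To sum the blocks without loss, we keep consecutive Cuculescu projections together. We then use the fact that the total mass of all windows of $t$ consecutive projections grows linearly in $t$. This device is taken from the cumulative estimate of Cao, Li and Wu \cite[Lemma~3.2]{CLW}. The use of the column Cauchy--Schwarz inequality on off-diagonal blocks appears in \cite{CCP} and, for thin sectors, in \cite[Lemma~3.4]{CLW}.

The proof of Theorem~\ref{thm:sharp} combines two classical ideas. As in Kolmogorov's example, point masses at independent positions make $S_nf$ large on a small subspace that moves with $n$. We then steer fixed vectors into this moving subspace, using different vectors in different dyadic ranges of $n$. This is done by relabelling the coordinates of a Bernoulli shift, as in the counterexamples to the convergence of ergodic averages for noncommuting transformations; see \cite{FLW}.

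The paper is organized as follows. Section~\ref{sec:pre} collects the preliminaries. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from two lemmas on shells, which are proved in Section~\ref{sec:shell}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

In Sections~\ref{sec:pre}--\ref{sec:shell}, the positive constants $c$ and $C$ depend only on $d$. In Section~\ref{sec:sharp} they are absolute.

\section{Preliminaries}\label{sec:pre}

\subsection{Noncommutative integration}

We use the subadditivity of the trace on joins of projections and Chebyshev's inequality $\tau(\one_{(\lambda,\infty)}(|x|))\leq\lambda^{-1}\|x\|_1$ without comment. For a projection $e$ and a finite sequence $(x_t)_{t\geq1}$ of operators,
\begin{equation}\label{eq:elementary}
|exe|^2\leq e|x|^2e,
\qquad
\Big|\sum_tx_t\Big|^2\leq2\sum_tt^2|x_t|^2.
\end{equation}
We need the following case of the maximal ergodic theorem of Junge and Xu \cite[Section~4]{JX}.

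\begin{lemma}\label{lem:JX}
Let $(\beta_R)_{R\in\R}$ be a weak$^*$-continuous group of trace-preserving automorphisms of a semifinite von Neumann algebra $\B$. For every $\rho\in L_2(\B)_+$ there is $\widetilde\rho\in L_2(\B)_+$ such that
\[
\frac1{2T}\int_{-T}^T\beta_R(\rho)\dd R\leq\widetilde\rho\quad(T>0),
\qquad
\|\widetilde\rho\|_2\leq C\|\rho\|_2,
\]
where $C$ is absolute.
\end{lemma}

For $n\in\Z$, set
\[
\Phi_n(R)=2^{-n}\Big(\frac{\sin(\pi2^{-n}R)}{\pi2^{-n}R}\Big)^2.
\]
Then $\Phi_n\geq c2^{-n}$ on $[-2^{n-1},2^{n-1}]$, and
\begin{equation}\label{eq:fejer}
\int_\R e^{2\pi iRr}\Phi_n(R)\dd R=(1-2^n|r|)_+.
\end{equation}
For a bounded continuous operator-valued function $Y$ on $\R$, we write
\[
[Y]_n=\int_\R|Y(R)|^2\Phi_n(R)\dd R.
\]

\subsection{Cuculescu's projections}

Let $\A=L_\infty(\T^d)\overline\otimes\N$, with trace $\varphi=\int\dd x\otimes\tau$. Elements of $L_1(\A)$ are viewed as periodic functions on $\R^d$, and $h^z(x)=h(x-z)$. For $k\geq0$, let $\Q_k$ be the family of dyadic cubes of $\T^d$ of side $2^{-k}$.

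Fix $F\in L_1(\A)_+$, and let $F_k$ be its conditional expectation with respect to $\Q_k$. Cuculescu's projections at height one \cite{Cuc,Par} are
\[
q_{-1}=1,\qquad q_k=q_{k-1}\one_{[0,1]}(q_{k-1}F_kq_{k-1}),\qquad p_k=q_{k-1}-q_k.
\]
The projections $q_k$ decrease, and $q_k,p_k$ are constant on each cube of $\Q_k$. Moreover,
\begin{equation}\label{eq:cuc}
q_kF_kq_k\leq1,\qquad
\sum_{k\geq0}\varphi(p_k)\leq\sum_{k\geq0}\varphi(Fp_k)\leq\|F\|_1.
\end{equation}
Since $F_k\leq2^dF_{k-1}$ and $p_k\leq q_{k-1}$, we also have $p_kF_kp_k\leq2^d$ for $k\geq1$.

Let $S\subset\R^d$ be a bounded measurable set. Covering $x-S$ by dyadic cubes of side $2^{-k}$, we obtain
\begin{equation}\label{eq:cover}
\int_S(aFa)^z\dd z\leq2^d\,\big|\{z:\operatorname{dist}(z,S)\leq\sqrt d\,2^{-k}\}\big|
\end{equation}
for $a=q_k$ with $k\geq0$, and for $a=p_k$ with $k\geq1$.

Write $p_k=\sum_{Q\in\Q_k}\pi_Q\one_Q$. As in \cite{Par}, define
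\[
\zeta=1-\bigvee_{k\geq0}\bigvee_{Q\in\Q_k}\pi_Q\one_{3Q}.
\]
If $k\leq m$, $|z|\leq2^{-m}$ and $x-z\in Q\in\Q_k$, then $x\in3Q$. Hence $\zeta p_k^z=0$ for such $k$ and $z$. It follows that
\begin{equation}\label{eq:zeta}
\varphi(1-\zeta)\leq3^d\|F\|_1,\qquad
\zeta\leq q_0,\qquad
\zeta\leq q_m^z\quad(|z|\leq2^{-m}).
\end{equation}
Note that $q_0$ is a constant function.

\subsection{The Bochner--Riesz kernel}

Let $K$ be the inverse Fourier transform of the function $(1-|\xi|^2)^{(d-1)/2}\one_{\{|\xi|<1\}}$. It is a constant multiple of $|z|^{1/2-d}J_{d-1/2}(2\pi|z|)$; see \cite[Chapter~IV]{SW}. Thus $K$ is real and bounded, and
\[
K(z)=c_d\cos\big(2\pi|z|-\tfrac{d\pi}2\big)|z|^{-d}+O(|z|^{-d-1})
\qquad(|z|\to\infty).
\]
Put $K_R(z)=R^dK(Rz)$. For $2^{n-2}\leq R\leq2^{n-1}$ we get
\begin{equation}\label{eq:kernel}
\Big|K_R(z)-c_d\frac{\cos(2\pi R|z|-d\pi/2)}{|z|^d}\one_{\{|z|>2^{-n}\}}\Big|
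\leq\frac{C2^{nd}}{(1+2^n|z|)^{d+1}}.
\end{equation}

Since $K$ is not integrable, we truncate it. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For integers $L\geq1$ and $n\in\Z$, define
\begin{align*}
B_R^Lf&=\int_{\R^d}K_R(z)\chi(|z|/L)\,\alpha_{-z}(f)\dd z,\\
W_{n,L}f(R)&=\int_{|z|>2^{-n}}e^{2\pi iR|z|}\chi(|z|/L)\,\alpha_{-z}(f)\frac{\dd z}{|z|^d}.
\end{align*}
The multiplier of $B_R^L$ is the multiplier of $B_R$ convolved with a Schwartz approximate identity. Therefore, if $R\notin\{|k|:k\in\Z^d\}$, then
\begin{equation}\label{eq:truncation}
B_R^Lf-B_Rf=\sum_{k\in\Z^d}\epsilon_{R,L}(k)P_kf,
\qquad
\lim_{L\to\infty}\sum_k|\epsilon_{R,L}(k)|=0.
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}

Theorem~\ref{thm:main} will be deduced from the following estimate.

\begin{proposition}\label{prop:core}
For every $f\in L_1(\N)_+$ there is a projection $e\in\N$ with $\tau(1-e)\leq C\|f\|_1$ such that
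\begin{align}
\Big\|\int_{|z|\leq r}e\,\alpha_{-z}(f)\,e\dd z\Big\|_\infty&\leq Cr^d\qquad(r>0),\label{eq:balls}\\
\big\|[e(W_{n,L}f)e]_n\big\|_\infty&\leq C\qquad(n\in\Z,\ L\geq1).\label{eq:core}
\end{align}
\end{proposition}

We first prove it for $F\in L_1(\A)_+$ and the translation action, so that $\alpha_{-z}(F)=F^z$.

A \emph{shell} is a set $S=\{r_1<|z|\leq r_2\}$ with $0<r_1<r_2<\infty$, and $r_2-r_1$ is its thickness. For projections $a,b\in\A$, put
\[
N_S(a)=\int_S(aFa)^z\frac{\dd z}{|z|^d},
\qquad
Z_S(a,b)(R)=\int_Se^{2\pi iR|z|}\chi(|z|/L)(aFb)^z\frac{\dd z}{|z|^d}.
\]
These are Bochner integrals in $L_1(\A)$. We call $Z_S(a,b)$ a \emph{block} on $S$ if $N_S(a)$ and $N_S(b)$ are bounded. If $S\subset\{|z|\leq1\}$, a block on $S$ does not depend on $L$. The next two lemmas are proved in Section~\ref{sec:shell}.

\begin{lemma}\label{lem:orth}
Let $Z_1,\dots,Z_J$ be blocks on disjoint shells, each of thickness at least $2^{-n}$. Then
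\[
\Big[\sum_jZ_j\Big]_n\leq2\sum_j[Z_j]_n.
\]
\end{lemma}

\begin{lemma}\label{lem:shell}
Let $Z=Z_S(a,b)$ be a block.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every $n\in\Z$, we have $[Z]_n\leq\|N_S(a)\|_\infty N_S(b)$.
\item Suppose that $S\subset\{|z|\leq1\}$. For every $\varepsilon>0$ there is $\Theta\in L_1(\A)_+$ such that
\[
[Z]_n\leq\varepsilon N_S(b)+\Theta\qquad\text{for all }n\in\Z,
\]
and
\[
\varphi(\Theta)\leq C\varepsilon^{-1}\|N_S(a)\|_\infty\|N_S(b)\|_\infty\,\varphi(N_S(a)).
\]
\end{enumerate}
\end{lemma}

\subsection{The ball averages and the distant shells}

If $2^{-m-1}<r\leq2^{-m}$ with $m\geq0$, then \eqref{eq:zeta} and \eqref{eq:cover} give
\[
\int_{|z|\leq r}\zeta F^z\zeta\dd z
=\zeta\int_{|z|\leq r}(q_mFq_m)^z\dd z\,\zeta\leq Cr^d.
\]
For $r>1$ the same argument works with $q_0$. Hence \eqref{eq:balls} holds for every projection $e\leq\zeta$.

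Fix $n$ and $L$, and let $h=\max(1,2^{-n})$. Put $S_j=\{jh<|z|\leq(j+1)h\}$ for $j\geq1$. By \eqref{eq:cover}, $N_{S_j}(q_0)\leq C/j$. The sum $Y_0=\sum_{j\geq1}Z_{S_j}(q_0,q_0)$ has finitely many nonzero terms. Lemmas~\ref{lem:orth} and~\ref{lem:shell}(i) give
\begin{equation}\label{eq:far}
[Y_0]_n\leq C\sum_{j\geq1}j^{-2}\leq C.
\end{equation}
The contribution of $|z|>h$ to $\zeta(W_{n,L}F)\zeta$ is $\zeta Y_0\zeta$. For $n\leq0$ there is no other contribution.

\subsection{Decomposition of the local part}

Let $n\geq1$. The region $2^{-n}<|z|\leq1$ is the union of the shells
\[
A_m=\{2^{-m-1}<|z|\leq2^{-m}\},\qquad0\leq m<n.
\]
For $z\in A_m$ we have $\zeta F^z\zeta=\zeta(q_mFq_m)^z\zeta$. Define
\[
\Pi_{m,t}=q_m-q_{m+t}=\sum_{k=m+1}^{m+t}p_k\qquad(m,t\geq0).
\]
For fixed $t$, each $p_k$ occurs in at most $t$ of these windows. So \eqref{eq:cuc} gives
\begin{equation}\label{eq:windows}
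\sum_{m\geq0}\varphi\big(N_{A_m}(\Pi_{m,t})\big)
\leq C\sum_{m\geq0}\varphi(F\Pi_{m,t})\leq Ct\|F\|_1.
\end{equation}
Telescoping $\Pi_{m,t}F\Pi_{m,t}$ in $t$ and using $q_m=\Pi_{m,n-m}+q_n$, we find
\begin{equation}\label{eq:telescope}
q_mFq_m=\sum_{t=1}^{n-m}\big(p_{m+t}F\Pi_{m,t}+\Pi_{m,t-1}Fp_{m+t}\big)
+q_nFq_m+\Pi_{m,n-m}Fq_n.
\end{equation}

For $t\geq1$, let $\mathcal S_{m,t}$ be the partition of $A_m$ into shells of thickness $2^{-m-t}$. The $\sqrt d\,2^{-m-t}$-neighborhood of such a shell has measure at most $C2^{-md-t}$. Thus \eqref{eq:cover} gives
\begin{equation}\label{eq:thin}
N_S(p_{m+t})\leq C2^{-t},\qquad N_S(q_{m+t})\leq C2^{-t}
\qquad(S\in\mathcal S_{m,t}).
\end{equation}
Since $\Pi_{m,t}F\Pi_{m,t}\leq2q_mFq_m+2q_{m+t}Fq_{m+t}$, it also gives
\begin{equation}\label{eq:thick}
N_{A_m}(q_{m+t})\leq C,\qquad N_{A_m}(\Pi_{m,t})\leq C\qquad(m,t\geq0).
\end{equation}

For $1\leq t\leq n$, set
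\begin{align*}
Y_t^1&=\sum_{m=0}^{n-t}\sum_{S\in\mathcal S_{m,t}}Z_S(p_{m+t},\Pi_{m,t}),&
Y_t^2&=\sum_{S\in\mathcal S_{n-t,t}}Z_S(q_n,q_{n-t}),\\
Y_t^3&=\sum_{m=0}^{n-t}\sum_{S\in\mathcal S_{m,t}}Z_S(\Pi_{m,t-1},p_{m+t}),&
Y_t^4&=\sum_{S\in\mathcal S_{n-t,t}}Z_S(\Pi_{n-t,t},q_n).
\end{align*}
By \eqref{eq:telescope},
\begin{equation}\label{eq:decomposition}
\zeta(W_{n,L}F)\zeta=\zeta\Big(Y_0+\sum_{t=1}^n\sum_{i=1}^4Y_t^i\Big)\zeta.
\end{equation}
Each $Y_t^i$ is a sum of blocks on disjoint shells of thickness at least $2^{-n}$, so Lemma~\ref{lem:orth} applies to it. We look for majorants of $[Y_t^i]_n$ that do not depend on $n$.

\subsection{The blocks with the fine projection on the left}

Lemma~\ref{lem:shell}(i), \eqref{eq:thin} and \eqref{eq:thick} give
\begin{equation}\label{eq:left}
[Y_t^1]_n\leq\Theta_t^1:=C2^{-t}\sum_{m\geq0}N_{A_m}(\Pi_{m,t}),
\qquad
[Y_t^2]_n\leq C2^{-t}.
\end{equation}
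By \eqref{eq:windows}, $\varphi(\Theta_t^1)\leq Ct2^{-t}\|F\|_1$.

\subsection{The blocks with the fine projection on the right}

For $m\geq0$, $t\geq1$ and $S\in\mathcal S_{m,t}$, apply Lemma~\ref{lem:shell}(ii) with $\varepsilon=2^{-t/2}$ to the two blocks
\[
Z_S(\Pi_{m,t-1},p_{m+t})\qquad\text{and}\qquad Z_S(\Pi_{m,t},q_{m+t}).
\]
Let $\Theta_{m,t,S}$ be the sum of the two resulting operators. By \eqref{eq:thin} and \eqref{eq:thick},
\[
\varphi(\Theta_{m,t,S})\leq C2^{-t/2}\varphi\big(N_S(\Pi_{m,t})\big).
\]
Put
\[
\Theta_t^2=2\sum_{m\geq0}\Big(2^{-t/2}N_{A_m}(p_{m+t})+\sum_{S\in\mathcal S_{m,t}}\Theta_{m,t,S}\Big).
\]
Then $\varphi(\Theta_t^2)\leq Ct2^{-t/2}\|F\|_1$ by \eqref{eq:cuc} and \eqref{eq:windows}. Lemma~\ref{lem:orth} and \eqref{eq:thick} yield
\begin{equation}\label{eq:right}
[Y_t^3]_n\leq\Theta_t^2,
\qquad
[Y_t^4]_n\leq2^{1-t/2}N_{A_{n-t}}(q_n)+\Theta_t^2\leq C2^{-t/2}+\Theta_t^2.
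\end{equation}

\subsection{Completion of the proof of Proposition~\ref{prop:core}}

Set
\[
\Theta=\sum_{t\geq1}t^2(\Theta_t^1+\Theta_t^2),\qquad e=\zeta\wedge\one_{[0,1]}(\Theta).
\]
Then $\varphi(\Theta)\leq C\|F\|_1$, and hence $\varphi(1-e)\leq C\|F\|_1$. The projection $e$ depends on neither $n$ nor $L$. By \eqref{eq:elementary}, \eqref{eq:far} and \eqref{eq:decomposition}--\eqref{eq:right},
\[
[e(W_{n,L}F)e]_n\leq Ce\Big(1+\sum_{t\geq1}t^22^{-t/2}+\Theta\Big)e\leq C.
\]
This proves the proposition for the translation action.

The general case follows by the usual transference argument; compare \cite{CXY,HLW}. Given $f\in L_1(\N)_+$, apply the above to $F(x)=\alpha_x(f)$. We have $\|F\|_1=\|f\|_1$ and $F^z(x)=\alpha_x(\alpha_{-z}(f))$. Since $\N$ has separable predual, $e$ is a measurable projection-valued function on $\T^d$.

It suffices to consider rational $r$ in \eqref{eq:balls}, so only countably many inequalities are involved. They hold simultaneously in almost every fiber. Choose such a point $x$ with $\tau(1-e(x))\leq\varphi(1-e)$. The projection $\alpha_{-x}(e(x))\in\N$ has the required properties.\qed

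\subsection{Completion of the proof of Theorem~\ref{thm:main}}\leavevmode

\medskip
\noindent\textit{Step 1.}
Let $f\geq0$, and let $e$ be given by Proposition~\ref{prop:core}. By positivity and \eqref{eq:balls} with $r=\sqrt d$, we have $\sup_k\|e(P_kf)e\|_\infty\leq C$. Hence $e(B_Rf)e$ is bounded. By \eqref{eq:truncation}, it is the norm limit of $e(B_R^Lf)e$ for almost every $R$.

The right-hand side of \eqref{eq:kernel} is dominated by a summable combination of normalized indicator functions of balls. So \eqref{eq:kernel} and \eqref{eq:balls} give, for $2^{n-2}\leq R\leq2^{n-1}$,
\begin{equation}\label{eq:mainterm}
\Big\|e\Big(B_R^Lf-\frac{c_d}2\sum_{\pm}e^{\mp id\pi/2}\,W_{n,L}f(\pm R)\Big)e\Big\|_\infty\leq C.
\end{equation}
We combine this with \eqref{eq:core} and let $L\to\infty$, using Fatou's lemma in each vector state. The result is
\[
\int_{2^{n-2}}^{2^{n-1}}|e(B_Rf)e|^2\dd R\leq C2^n\qquad(n\in\Z).
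\]
Summing over the dyadic intervals that meet $(0,T]$ gives \eqref{eq:weak} with $\lambda=C$.

\medskip
\noindent\textit{Step 2.}
We keep $f$ and $e$ and prove \eqref{eq:weakexp}. As in Rodin's work, we estimate a BMO norm in the variable $R$. The argument is the one behind Fefferman's description of BMO functions with nonnegative Fourier coefficients; see \cite{SS}.

Fix $\omega\in\mathfrak S$ and $L$. Let $\mu$ be the image under $z\mapsto|z|$ of the positive measure
\[
\omega\big(e\,\alpha_{-z}(f)\,e\big)\chi(|z|/L)|z|^{-d}\dd z.
\]
By \eqref{eq:balls}, $\mu((r,2r])\leq C$ for all $r>0$. Set
\[
w_j(R)=\omega\big(e\,W_{j,L}f(R)\,e\big)=\int_{r>2^{-j}}e^{2\pi iRr}\dd\mu(r).
\]
For every $R_0\in\R$, \eqref{eq:fejer} and the positivity of $\mu$ give
\begin{equation}\label{eq:wiener}
\begin{split}
\int|w_j(R_0+R)|^2\Phi_j(R)\dd R
&\leq\iint(1-2^j|r-r'|)_+\dd\mu(r)\dd\mu(r')\\
&=\int|w_j(R)|^2\Phi_j(R)\dd R\leq C.
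\end{split}
\end{equation}
The last step uses \eqref{eq:core} and $|\omega(x)|^2\leq\omega(|x|^2)$.

Thus the mean of $|w_j|^2$ on any interval of length $2^j$ is at most $C$. For $j\leq n$ we also have
\[
|(w_n-w_j)'(R)|\leq2\pi\int_{r\leq2^{-j}}r\dd\mu(r)\leq C2^{-j}.
\]
It follows that $w_n$ has mean oscillation at most $C$ on every interval of length at most $2^n$. Its mean on $[-2^{n-1},2^{n-1}]$ is bounded by \eqref{eq:wiener}. The John--Nirenberg inequality now gives
\[
\int_{-2^{n-1}}^{2^{n-1}}\exp(c|w_n(R)|)\dd R\leq C2^n.
\]
Using \eqref{eq:mainterm}, letting $L\to\infty$ and summing in $n$, we obtain
\[
\frac1T\int_0^T\exp\big(c|\omega(e(B_Rf)e)|\big)\dd R\leq C.
\]
After decreasing $c$, Jensen's inequality allows us to replace the last constant by $2$. This is \eqref{eq:weakexp} with $\lambda=C$.

\medskip
\noindent\textit{Step 3.}
By homogeneity, (i) holds for positive $f$ and every $\lambda$. Both inequalities in (i) persist when $e$ is replaced by a smaller projection $e'$. For \eqref{eq:weak} this follows from \eqref{eq:elementary}. For \eqref{eq:weakexp}, note that $\omega(e'\cdot e')$ is a normal state multiplied by a number in $[0,1]$.

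For general $f$, apply the result at level $\lambda/4$ to $(\operatorname{Re}f)_\pm$ and $(\operatorname{Im}f)_\pm$, and take the meet of the four projections. The convexity of $x\mapsto x^*x$ and of the exponential then gives (i).

\medskip
\noindent\textit{Step 4.}
Fej\'er means of elements of $\N\cap L_1(\N)$ are dense in $L_1(\N)$. Given $\eta>0$, we may therefore write $f=f_j+g_j$ for each $j\geq1$, where $f_j$ is bounded, only finitely many $P_kf_j$ are nonzero, and $\|g_j\|_1\leq\eta4^{-j}$. The function $R\mapsto\|B_Rf_j-f_j\|_\infty$ is bounded and tends to zero at infinity.

Let $e_j$ be the projection given by (i) for $g_j$ at level $2^{-j}$, and put
\[
e=\bigwedge_{j\geq1}\big(e_j\wedge\one_{[0,2^{-j}]}(|g_j|)\big).
\]
Then $\tau(1-e)\leq C\eta$, which is less than $\varepsilon$ for small $\eta$. Moreover, $\|eg_je\|_\infty\leq2^{-j}$ and
\[
e(B_Rf-f)e=e(B_Rf_j-f_j)e+e(B_Rg_j)e-eg_je.
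\]
Hence, for $s=2$, the upper limit in \eqref{eq:conv} is at most $6\cdot4^{-j}$ for every $j$. This proves \eqref{eq:conv} for $s=2$. The case $s<2$ follows from Jensen's inequality in each vector state.

Finally, convexity gives
\[
e^{A(u_1+u_2+u_3)}-1\leq\frac13\sum_{i=1}^3(e^{3Au_i}-1),
\qquad
e^{3Au}-1\leq3A2^{-j}\big(e^{2^ju}-1\big)
\]
for nonnegative arguments, provided that $3A\leq2^j$. By \eqref{eq:weakexp}, the upper limit in \eqref{eq:convexp} is at most $3A2^{-j}$ for all large $j$. This proves Theorem~\ref{thm:main}.\qed

\section{Proofs of the shell lemmas}\label{sec:shell}

Let $Z=Z_S(a,b)$ be a block. Consider $\B=\A\,\overline\otimes\,B(L_2(S))$ with the trace $\varphi\otimes\operatorname{Tr}$. Fixing a unit vector in $L_2(S)$, we identify $\A$ with a corner of $\B$, and $L_2(S;L_2(\A))$ with the corresponding column of $L_2(\B)$. Define the columns
\[
\mathbf a=\big(|z|^{-d/2}(F^{1/2}a)^z\big)_{z\in S},
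\qquad
\mathbf b=\big(|z|^{-d/2}(F^{1/2}b)^z\big)_{z\in S}.
\]
Then $\mathbf a^*\mathbf a=N_S(a)$ and $\mathbf b^*\mathbf b=N_S(b)$, so both columns are bounded.

Let $U_R$ and $X$ be the operators of multiplication by $e^{2\pi iR|z|}$ and $\chi(|z|/L)$ on $L_2(S)$. Then
\begin{equation}\label{eq:factor}
Z(R)=\mathbf a^*XU_R\mathbf b.
\end{equation}
In particular, $Z$ is bounded and norm continuous.

\subsection{Proof of Lemma~\ref{lem:orth}}

Number the shells by increasing radius. If $|i-j|\geq2$, their radial intervals are at distance at least $2^{-n}$. We claim that in this case
\begin{equation}\label{eq:orth}
\int_\R Z_i(R)^*Z_j(R)\Phi_n(R)\dd R=0.
\end{equation}
In the definition of $U_R$, replace $|z|$ by a simple function with values in the radial interval of the shell. By \eqref{eq:factor}, each block becomes a finite sum of terms $e^{2\pi iRr}x_r$, with $x_r$ bounded and $r$ in that interval. For such sums \eqref{eq:orth} follows from \eqref{eq:fejer}.

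Now let the simple functions converge uniformly to $|z|$. The approximating blocks are uniformly bounded and converge in norm for each $R$. Dominated convergence proves the claim.

It remains to split $\sum_jZ_j$ according to the parity of $j$ and to use $|x+y|^2\leq2|x|^2+2|y|^2$.\qed

\subsection{Proof of Lemma~\ref{lem:shell}}

By \eqref{eq:factor}, $|Z(R)|^2\leq\|\mathbf a\|_\infty^2\mathbf b^*\mathbf b$ for every $R$. Since $\int\Phi_n=1$, this gives (i).

In (ii) we have $X=1$. Put $\rho=\mathbf a\mathbf a^*\in\B$. Then
\[
|Z(R)|^2=\mathbf b^*U_R^*\rho\,U_R\mathbf b,
\qquad
\|\rho\|_2^2\leq\|\rho\|_\infty\|\rho\|_1=\|N_S(a)\|_\infty\,\varphi(N_S(a)).
\]
Let $\widetilde\rho$ be given by Lemma~\ref{lem:JX} for the automorphisms $\beta_R(x)=U_R^*xU_R$. We have
\[
\Phi_n(R)\leq C\sum_{j\geq0}2^{-j}\,2^{-n-j}\one_{\{|R|\leq2^{n+j}\}}.
\]
Therefore, for every $n$,
\[
\int_\R U_R^*\rho\,U_R\,\Phi_n(R)\dd R\leq C\widetilde\rho\leq\varepsilon+C^2\varepsilon^{-1}\widetilde\rho^{\,2},
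\]
where the last inequality is functional calculus.

Multiplying by $\mathbf b^*$ on the left and by $\mathbf b$ on the right gives $[Z]_n\leq\varepsilon N_S(b)+\Theta$, with $\Theta=C^2\varepsilon^{-1}\mathbf b^*\widetilde\rho^{\,2}\mathbf b$. Finally,
\[
\varphi(\Theta)\leq C^2\varepsilon^{-1}\|\mathbf b\|_\infty^2\|\widetilde\rho\|_2^2
\leq C'\varepsilon^{-1}\|N_S(b)\|_\infty\|N_S(a)\|_\infty\,\varphi(N_S(a)).
\]
This proves (ii).\qed

\section{Orders larger than two}\label{sec:sharp}

Theorem~\ref{thm:sharp} follows from a construction in finite algebras.

\begin{lemma}\label{lem:finite}
There are absolute constants $\delta,c>0$ with the following property. For every sufficiently large integer $\ell$ there exist
\begin{itemize}[leftmargin=2.2em]
\item a finite von Neumann algebra $(\M_\ell,\tau)$ with separable predual,
\item an $\M_\ell$-valued trigonometric polynomial $f_\ell$ with $\|f_\ell\|_1\leq6$,
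\item a set $E_\ell\subset\T$ with $|E_\ell|\geq1/2$, and a finite set $\mathcal T_\ell$ of integers larger than $\ell$,
\end{itemize}
such that
\[
\max_{N\in\mathcal T_\ell}\Big\|\frac1N\sum_{n=0}^{N-1}\big|e\big(S_nf_\ell(x)-f_\ell(x)\big)e\big|^s\Big\|_\infty\geq c(\log\ell)^{s-2}
\]
whenever $x\in E_\ell$, $2<s\leq4$, and $e\in\M_\ell$ is a projection with $\tau(1-e)\leq\delta^2$.
\end{lemma}

\begin{proof}
Let $\delta$ be the reciprocal of a large integer, to be fixed in Step~5. Until then, the constants $C$ and the constants in $O(\cdot)$ are independent of $\delta$ and $\ell$.

\medskip
\noindent\textit{Step 1. The parameters.}
Choose $y_1,\dots,y_\ell$ with $|y_i-i/\ell|\leq1/(4\ell)$ such that $1,y_1,\dots,y_\ell$ are linearly independent over $\mathbb Q$. Let $\Omega$ be the $\ell$-fold product of the unit circle, written multiplicatively, with its Haar probability measure. Put $\theta=(e^{2\pi iy_1},\dots,e^{2\pi iy_\ell})\in\Omega$ and
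\[
E_\ell=\{x\in\T:\operatorname{dist}(x+y_i,\Z)\geq1/(4\ell)\text{ for all }i\}.
\]
Then $|E_\ell|\geq1/2$. For $x\in E_\ell$, write
\[
z=e^{2\pi ix},\qquad \kappa(u)=\frac u{u-1},\qquad c_i=\kappa(z\theta_i),\qquad M=\frac1\ell\sum_{i=1}^\ell|c_i|.
\]
Since $|c_i|=(2|\sin\pi(x+y_i)|)^{-1}$, the spacing of the $y_i$ gives
\begin{equation}\label{eq:ci}
C^{-1}\log\ell\leq M\leq\ell,\qquad \ell^{-2}\sum_i|c_i|^2\leq C.
\end{equation}

Let $\Delta=\{e^{2\pi it}:0\leq t<\delta\}^\ell\subset\Omega$, $D=\delta^{-\ell}$ and $\beta=D^{-1/2}$. Let $g_1,\dots,g_D$ be the solutions of $g^{1/\delta}=1$ in $\Omega$. The sets $g_a^{-1}\Delta$ partition $\Omega$, and each has measure $\beta^2$.

Rotation by $\theta$ is uniquely ergodic, and the numbers $\theta_i^2$ are distinct. We can thus choose $m>\ell$, with $J=\delta m$ an integer, so large that
\begin{align}
\frac1J\sum_{j=0}^{J-1}\one_\Delta(\theta^ju)&\leq2\beta^2\qquad(u\in\Omega),\label{eq:equi1}\\
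\Big|\frac1J\sum_{j=0}^{J-1}(\theta_i\overline{\theta_{i'}})^{2j}\Big|&\leq\ell^{-2}\qquad(i\neq i').\label{eq:equi2}
\end{align}
We also require that $|\kappa(z\theta_iu)-c_i|\leq1$ for all $x\in E_\ell$, all $i$, and all unimodular $u$ with $|u-1|\leq\pi/m$. In particular, the points $z\theta_iu$ stay away from $1$.

Set $N_a=2^{a+1}m$ and $\mathcal T_\ell=\{N_1,\dots,N_D\}$. Let $\Lambda$ be the de la Vall\'ee Poussin kernel whose Fourier coefficients equal $1$ for $|k|\leq H$ and decrease linearly to $0$ at $|k|=2H$. Then $\|\Lambda\|_1\leq3$, and $\Lambda\to0$ uniformly away from $1$ as $H\to\infty$. By Parseval's identity, $h(u)=(1-\bar u)\Lambda(u)$ satisfies $\|h\|_2^2=2/H$. Choose $H\geq N_D$ so large that $\|h\|_2\leq\delta\beta$ and $|\Lambda(z\theta_iu)|\leq1$ for all $x,i,u$ as above.

\medskip
\noindent\textit{Step 2. The algebra and the function.}
Define $g:\Z\to\Omega$ by $g(k)=g_a$ if $2^a\leq k<2^{a+1}$ with $1\leq a\leq D$, and by $g(k)=1$ otherwise. Consider the following measure-preserving transformations of $\Omega^\Z$:
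\[
(\sigma\eta)_k=\eta_{k-1},\qquad(\varrho\eta)_k=\theta^{-1}\eta_k,\qquad(\psi\eta)_k=g(k)\eta_k.
\]
The map $\varrho$ commutes with the other two. Let $\Gamma$ be the countable group that they generate, and let $\mathcal R=L_\infty(\Omega^\Z)\rtimes\Gamma$. Its canonical unitaries $u_\gamma$ and tracial state $\tau_0$ satisfy
\[
u_\gamma\one_Eu_\gamma^*=\one_{\gamma E},
\qquad
\tau_0(\phi u_\gamma)=0\quad(\phi\in L_\infty(\Omega^\Z),\ \gamma\neq\mathrm{id}).
\]

Let $V=u_\sigma$, and let $U$ be its principal $m$th root. Thus $U^m=V$ and $\|U^j-1\|_\infty\leq\pi|j|/m$. Put
\[
W=u_\varrho u_\psi Uu_\psi^*.
\]
For $n\neq0$ we have $\tau_0(W^n)=\tau_0(u_\varrho^nU^n)=0$. Indeed, $U$ lies in the von Neumann algebra generated by $V$, and $\varrho^n\sigma^k\neq\mathrm{id}$ for every $k$. Hence $W$ is a Haar unitary, and
\begin{equation}\label{eq:h}
\|h(zW)\|_2=\|h\|_2\leq\delta\beta.
\end{equation}

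Let $A_i\in L_\infty(\Omega^\Z)$ be the $i$th coordinate of $\eta_0$. Take $\M_\ell=M_2(\mathcal R)$ with $\tau=\operatorname{Tr}\otimes\tau_0$, and define, for all $x\in\T$ and $z=e^{2\pi ix}$,
\[
f_\ell(x)=\begin{pmatrix}\Lambda(zW)&\ell^{-1}\sum_i\Lambda(z\theta_iU)A_i\\0&0\end{pmatrix}.
\]
For any unitary $u\in\mathcal R$, the spectral theorem gives $\int_\T\tau_0|\Lambda(zu)|\dd x=\|\Lambda\|_1$. Hence $\|f_\ell\|_1\leq6$.

Fix $x\in E_\ell$. For $n\leq H$, denote the first row of $S_nf_\ell(x)-f_\ell(x)$ by $(L_n\ \ G_n)$. The Dirichlet kernel satisfies
\[
\sum_{|k|\leq n}u^k=\frac{u^n-u^{-n-1}}{1-\bar u}=u^n\kappa(u)+u^{-n}\overline{\kappa(u)}.
\]
Together with the choice of $m$ and $H$, this gives
\begin{gather}
L_n(1-\bar zW^*)=(zW)^n-(zW)^{-n-1}-h(zW),\label{eq:Ln}\\
\|G_n-z^nU^n\gamma_n-z^{-n}U^{-n}\gamma_n'\|_\infty\leq3,\label{eq:Gn}
\end{gather}
where
\[
\gamma_n=\frac1\ell\sum_ic_i\theta_i^nA_i,\qquad
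\gamma_n'=\frac1\ell\sum_i\overline{c_i}\,\theta_i^{-n}A_i.
\]
In particular, $\|G_n\|_\infty\leq2M+3\leq3M$ for large $\ell$.

\medskip
\noindent\textit{Step 3. The test vector.}
Let $e\in\M_\ell$ be a projection with $\tau(1-e)\leq\delta^2$. Define projections $e_1,e_2\in\mathcal R$ by
\[
\operatorname{diag}(e_1,0)=e\wedge\operatorname{diag}(1,0),\qquad
\operatorname{diag}(0,e_2)=e\wedge\operatorname{diag}(0,1).
\]
Let $e'$ be the projection onto the kernel of $(1-e_1)(1-\bar zW^*)$. Each of $1-e_1$, $1-e_2$ and $1-e'$ has trace at most $\delta^2$.

Put $\Delta_x=\{u\in\Omega:(u_ic_i/|c_i|)_i\in\Delta\}$, which is a translate of $\Delta$. The $D$ projections $\one_{\{\eta_0\in g_a^{-1}\Delta_x\}}$ have sum $1$. We can therefore fix $a$ such that $Q=\one_{\{\eta_0\in g_a^{-1}\Delta_x\}}$ satisfies
\begin{equation}\label{eq:Q}
\|Q\|_2=\beta,\qquad\|(1-e')Q\|_2\leq\delta\beta.
\end{equation}
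Our test vector is
\[
\xi=(1-\bar zW^*)e'Q\in L_2(\mathcal R).
\]
It satisfies $e_1\xi=\xi$ and $\|\xi\|_2\leq2\beta$.

From now on $n$ ranges over
\[
I=\{mk+j:\ 2^a\leq k<2^{a+1},\ 0\leq j<J\}\subset[0,N_a),
\qquad\#I=\delta N_a/2.
\]
We write $\mathbb E$ for the average over $n\in I$. For $n=mk+j\in I$, put
\[
w_n=u_\varrho^nu_\psi V^ku_\psi^*,\qquad w_n'=u_\varrho^{-n-1}u_\psi V^{-k}u_\psi^*.
\]
These unitaries differ from $W^n$ and $W^{-n-1}$, respectively, by at most $\pi\delta$ in norm. So \eqref{eq:h}, \eqref{eq:Ln} and \eqref{eq:Q} give
\begin{equation}\label{eq:Lxi}
\|L_n\xi-z^nw_nQ+z^{-n-1}w_n'Q\|_2\leq C\delta\beta.
\end{equation}
Moreover, $w_n^*w_n'=u_\gamma$ with $\gamma=\varrho^{-2n-1}\psi\sigma^{-2k}\psi^{-1}\neq\mathrm{id}$. Hence
\begin{equation}\label{eq:perp}
\langle w_n'Q,w_nQ\rangle=0.
\end{equation}

\medskip
\noindent\textit{Step 4. Alignment with the large part of $G_n$.}
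Let $v_n=V^{-k}w_nQ$ and $P_n=\one_{\{\theta^n\eta_0\in\Delta_x\}}$. Since $g(0)=1$ and $g(k)=g_a$, the transformation $\varrho^n\psi\sigma^k\psi^{-1}$ maps $\{\eta_0\in g_a^{-1}\Delta_x\}$ onto $\{\theta^n\eta_k\in\Delta_x\}$. Thus
\[
w_nQw_n^*=\one_{\{\theta^n\eta_k\in\Delta_x\}},\qquad v_nv_n^*=P_n.
\]
Averaging over $j$ for each fixed $k$ and using \eqref{eq:equi1}, we get $\mathbb E\,w_nQw_n^*\leq2\beta^2$ and $\mathbb EP_n\leq2\beta^2$. Consequently,
\begin{equation}\label{eq:spread}
\mathbb E\|(1-e_1)w_nQ\|_2^2\leq2\delta^2\beta^2,\qquad
\mathbb E\|(1-e_2)v_n\|_2^2\leq2\delta^2\beta^2.
\end{equation}

By the definition of $\Delta_x$, we have $\|(\gamma_n-M)P_n\|_\infty\leq2\pi\delta M$. Also $v_n=P_nv_n$ and $U^nv_n=U^jw_nQ$. Therefore
\[
\|U^n\gamma_nv_n-Mw_nQ\|_2\leq C\delta M\beta.
\]
For the other term in \eqref{eq:Gn}, we expand the square and use \eqref{eq:equi2} and \eqref{eq:ci}:
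\[
\mathbb E\|\gamma_n'v_n\|_2^2
=\int_{\Delta_x}\mathbb E\Big|\frac1\ell\sum_i\overline{c_i}\,\theta_i^{-2n}u_i\Big|^2\dd u
\leq\beta^2\Big(\ell^{-2}\sum_i|c_i|^2+\ell^{-2}M^2\Big)\leq C\beta^2.
\]
Combining these estimates with \eqref{eq:Gn}, \eqref{eq:spread} and $\|G_n\|_\infty\leq3M$, we obtain
\begin{equation}\label{eq:Gv}
\big(\mathbb E\|G_ne_2v_n-z^nMe_1w_nQ\|_2^2\big)^{1/2}\leq C(\delta M+1)\beta.
\end{equation}

\medskip
\noindent\textit{Step 5. The lower bound.}
Let $\M_\ell$ act on $L_2(\mathcal R)\oplus L_2(\mathcal R)$ by left multiplication. Set
\[
Y_n=e\big(S_nf_\ell(x)-f_\ell(x)\big)e,\qquad
\boldsymbol\xi=\xi\oplus0,\qquad\mathbf v_n=0\oplus e_2v_n.
\]
The projection $e$ fixes $\boldsymbol\xi$, $\mathbf v_n$ and $e_1w_nQ\oplus0$. In particular,
\[
Y_n\mathbf v_n=e(G_ne_2v_n\oplus0),\qquad
\langle Y_n\boldsymbol\xi,Y_n\mathbf v_n\rangle=\langle L_n\xi\oplus0,Y_n\mathbf v_n\rangle.
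\]
By \eqref{eq:Gv} and \eqref{eq:spread},
\[
\big(\mathbb E\|Y_n\mathbf v_n-(z^nMw_nQ\oplus0)\|^2\big)^{1/2}\leq C(\delta M+1)\beta.
\]
With \eqref{eq:Lxi} and \eqref{eq:perp}, this gives
\[
\mathbb E\langle Y_n\boldsymbol\xi,Y_n\mathbf v_n\rangle=M\beta^2+O\big((\delta M+1)\beta^2\big).
\]
We now fix $\delta$ small, and then take $\ell$ so large that the error is at most $M\beta^2/2$. Then
\begin{equation}\label{eq:correlation}
\mathbb E|\langle Y_n\boldsymbol\xi,Y_n\mathbf v_n\rangle|^2\geq M^2\beta^4/4.
\end{equation}

Put $\mathbf y_n=\beta^{-1}Y_n\mathbf v_n$, so that $\|\mathbf y_n\|\leq3M$. Since $\|\mathbf v_n\|\leq\beta$, the operator $Y_nY_n^*$ dominates the rank one operator $\langle\,\cdot\,,\mathbf y_n\rangle\mathbf y_n$. For $2<s\leq4$, the function $t\mapsto t^{s/2-1}$ is operator monotone. Therefore
\[
\langle|Y_n|^s\boldsymbol\xi,\boldsymbol\xi\rangle
=\big\langle(Y_nY_n^*)^{s/2-1}Y_n\boldsymbol\xi,Y_n\boldsymbol\xi\big\rangle
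\geq(3M)^{s-4}|\langle Y_n\boldsymbol\xi,\mathbf y_n\rangle|^2.
\]
Using \eqref{eq:correlation}, $\|\boldsymbol\xi\|\leq2\beta$ and $\#I=\delta N_a/2$, we conclude that
\[
\Big\|\frac1{N_a}\sum_{n=0}^{N_a-1}|Y_n|^s\Big\|_\infty\geq\frac\delta{32}(3M)^{s-4}M^2.
\]
The lemma now follows from \eqref{eq:ci}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Jensen's inequality in vector states, it suffices to consider $2<s\leq4$. Choose integers $\ell_j$, large enough for Lemma~\ref{lem:finite}, with $\log\ell_j\geq2^j$. Let $\M=\bigoplus_{j\geq1}\M_{\ell_j}$, equipped with the sum of the traces, and put
\[
f=\bigoplus_{j\geq1}j^{-2}f_{\ell_j}.
\]
Then $f\in L_1(\N)$.

Let $e=\bigoplus_je^{(j)}$ be a projection in $\N$ with $\tau(1-e)<\infty$. For all large $j$ we have $\int_\T\tau(1-e^{(j)}(x))\dd x\leq\delta^2/4$. Hence $\tau(1-e^{(j)}(x))\leq\delta^2$ on a subset of $E_{\ell_j}$ of measure at least $1/4$.

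Lemma~\ref{lem:finite} applies at each point of this subset. Since $\mathcal T_{\ell_j}$ is finite, one $N\in\mathcal T_{\ell_j}$ works on a set of positive measure. For this $N>\ell_j$,
\[
\Big\|\frac1N\sum_{n=0}^{N-1}|e(S_nf-f)e|^s\Big\|_\infty\geq c\,j^{-2s}\,2^{j(s-2)}.
\]
The right-hand side tends to infinity with $j$, which proves the theorem.
\end{proof}

\end{document}
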